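# Charge Stiffness near the Mott Transition in the Hubbard Model

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that the charge stiffness of the bipartite Hubbard model vanishes at least linearly in the doping as half filling is approached, in every dimension, whenever the half filled system has a Mott gap. The same bound holds for the entire optical weight inside the gap. Nothing is assumed about the spin excitations, which may be gapless, or about the nature of the doped state, and the hopping may be disordered. At large $U$ the gap is known to exist, so the result is unconditional. In that regime we also prove a lower bound for uniform hopping, which shows that the weight inside the gap is exactly of the order of the doping.

## 1 Introduction

Kohn [1] proposed to distinguish a metal from an insulator by the response of the ground state energy to a flux. Shastry and Sutherland [2] carried this out for chains solvable by the Bethe Ansatz. Shastry's article [3] concludes that the charge stiffness $D$ of the 1-d Hubbard model goes to zero linearly with the doping $\delta$. It cautions that this rests on unproved manipulations of the Bethe equations at order $1/L$, and for higher dimensions it refers to numerical work. The chain was later analysed in detail by Stafford and Millis [4].

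The insulator itself has recently been brought under rigorous control in all dimensions by Grover [5]. We know of no corresponding theorem for the approach to it from the doped side. Here we prove that $D\le C\delta$ at finite $U$, in any dimension, without using integrability.

Section 2 defines the model and recalls what is known at half filling. Section 3 states the results. Section 4 collects the tools: pseudospin symmetry, locality, and a counting lemma of Buchholz. Section 5 proves the upper bound. Section 6 proves the lower bound at large $U$ and lists what remains open.

## 2 The Mott Gap

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L\ge4$ even, let $V=L^d$, and let $|x-y|$ be the graph distance. With $q_x=n_{x\uparrow}+n_{x\downarrow}-1$, the Hamiltonian is

$$
H=T+\frac U2M,\qquad M=\sum_xq_x^2,\qquad T=\sum_bT_b,\qquad T_b=-t_b\sum_\sigma\big(c^\dagger_{x\sigma}c_{x'\sigma}+{\rm h.c.}\big). \tag{1}
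$$

Here $U\ge0$, and $b=(x,x')$ runs over nearest neighbour bonds. The $t_b$ are real, with $|t_b|\le t$, and otherwise arbitrary. Setting some of them to zero gives, for example, ladders and the honeycomb lattice.

The charge is $Q=\sum_xq_x$ and the doping is $\delta=|Q|/V$. Let $E(Q)$ be the lowest energy at charge $Q$. Particle-hole symmetry gives $E(Q)=E(-Q)$. We say that there is a **Mott gap** $\Delta>0$ if

$$
E(Q)\ge E(0)+\Delta|Q|\qquad\text{for all }Q. \tag{2}
$$

For the uniform chain, the Lieb-Wu solution [6] gives such a gap in the thermodynamic limit for every $U>0$. Grover's theorem [5], applied to Eq. (1), states that Eq. (2) holds for all $d$ and $L$ with

$$
\Delta=\sqrt{(U/2-2dt)^2-8d^2t^2}\qquad\text{if }U>4(1+\sqrt2)\,dt. \tag{3}
$$

In the same range he shows that the half filled ground state energy depends exponentially weakly on the flux. Watanabe [7] had proved such insensitivity for a unique ground state with a gap to all excitations. Fauseweh [8] has excluded superconducting order at half filling for all $U>0$. None of these results bounds the stiffness of the doped model.

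We need an elementary converse to Eq. (2). For $N$ electrons,

$$
\sum_{x\sigma}c^\dagger_{x\sigma}[H,c_{x\sigma}]=-T+\frac U2N-2U\sum_xn_{x\uparrow}n_{x\downarrow}\le\Big(\frac U2+2dt\Big)N .
$$

Using the states $c_{x\sigma}\psi$ as trial states, we see that removing an electron from a ground state $\psi$ costs at most $U/2+2dt$. Hence

$$
E(Q)\le E(0)+(U/2+2dt)\,|Q|. \tag{4}
$$

## 3 Kohn's criterion away from half filling

Let $\psi$ be any normalized ground state at charge $Q$. Write $E=E(Q)$ for its energy and $\langle\cdot\rangle$ for expectations in it. Let $|\nu\rangle$ be the eigenstates, and put $\omega_\nu=E_\nu-E$. The current on the bond $b=(y,y+e_1)$ is $j_y=i[T_b,q_{y+e_1}]$. Put $J=\sum_yj_y$, and let $T_1$ be the hopping along $e_1$. For $\Omega\ge0$ define

$$
W(\Omega)=\frac1V\Big[\frac12\langle-T_1\rangle-\sum_{\omega_\nu>\Omega}\frac{|\langle\nu|J|\psi\rangle|^2}{\omega_\nu}\Big],\qquad D=W(0). \tag{5}
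$$

This is the stiffness in the normalization of [2,3]. For a nondegenerate ground state it equals $\frac12L^{2-d}\,d^2E/d\Phi^2$ at flux $\Phi=0$. With $\hbar=1$, the quantity $2\pi e^2W(\Omega)$ is the integral of ${\rm Re}\,\sigma(\omega)$ over $|\omega|\le\Omega$, Drude peak included. Clearly $W$ is nondecreasing in $\Omega$.

The $f$-sumrule bounds $D$ by $\langle-T_1\rangle/2V$, and is the basis of the known bounds on the superfluid stiffness [9]. But this quantity is of order $t^2/U$ even at $\delta=0$. Strong coupling expansions give a low frequency weight proportional to $\delta$ [10,11], without control of the remainder. A remainder that is merely small in $t/U$ would dominate as $\delta\to0$ at fixed $U$.

Our main inequality holds at every coupling and filling. For any $\Delta>0$, put

$$
E_*=\min_{Q'}\big[E(Q')-\Delta|Q'|\big],\qquad \mathcal N=\frac{E-E_*}{\Delta}. \tag{6}
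$$

Note that $|Q|\le\mathcal N$.

**Theorem 1.** *For $0\le\Omega<2\Delta$ and every $k$,*

$$
D\le W(\Omega)\le C\,t\,\frac{\mathcal N}{V}+C_k\,t\,L^{-k}. \tag{7}
$$

*If $\mathcal N=0$, then $|D|\le C_ktL^{-k}$. The constants depend only on $d$, on $\Omega/\Delta$, on an upper bound for $t/\Delta$, and on $k$ where indicated.*

If $\Delta$ is a Mott gap, then $E_*=E(0)$, and Eq. (4) gives

$$
D\le W(\Omega)\le C\,\frac{U/2+2dt}{\Delta}\;t\,\delta+C_k\,t\,L^{-k}. \tag{8}
$$

Thus **a Mott gap forces the stiffness, and all the optical weight below any fixed $\Omega<2\Delta$, to vanish at least linearly in the doping.** By Eq. (3), this is unconditional for $U>4(1+\sqrt2)\,dt$.

If Eq. (2) holds only up to an error $o(V)$ uniform in $Q$, then Eq. (8) holds up to $o(1)$. A cusp in the energy density at half filling is therefore enough. Granting the Lieb-Wu solution, this covers the uniform chain for all $U>0$.

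The power of $\delta$ in Eq. (8) cannot be improved. Let $W_\ell$ be the weight (5) for the direction $e_\ell$.

**Theorem 2.** *Let $|t_b|=t$ on all bonds. There is $c=c(d)>0$ such that, for $t/U\le c$, $\delta\le c$ and $U/8\le\Omega\le3U/4$,*

$$
\tfrac14\,t\delta-C_ktL^{-k}\;\le\;\sum_{\ell=1}^dW_\ell(\Omega)\;\le\;C\,t\delta+C_ktL^{-k}. \tag{9}
$$

*The constants depend only on $d$ and $k$.*

## 4 Bipartite Hubbard model: Generalities

The pseudospin operators of Yang and Zhang [12] are

$$
\eta^1_x+i\eta^2_x=(-1)^{x_1+\dots+x_d}\,c^\dagger_{x\uparrow}c^\dagger_{x\downarrow},\qquad \eta^3_x=q_x/2 .
$$

Their sums $\eta^a=\sum_x\eta^a_x$ generate an SU(2) that commutes with each $T_b$ and each $q_x^2$. We use the following terms.

- A *scalar* is an operator that commutes with all the $\eta^a$.
- A *vector* is the third member $A=A^3$ of a triple obeying $[\eta^a,A^b]=i\varepsilon_{abc}A^c$.
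- A *transverse* operator is a sum of two operators that change $Q$ by $+2$ and by $-2$.

The partners $A^1,A^2$ of a vector are transverse. They are obtained from $A$ by rotations, so they have the same support and norm. Both $q_x$ and $j_y$ are vectors; this property of the current is familiar in one dimension [13].

The projections of an operator onto a definite change of charge, onto scalars, and onto vectors are weighted averages over rotations. They preserve supports, and have norms at most $1$, $1$ and $3$ respectively.

Next we recall the frequency filters used by Hastings [14]. Write $O(s)=e^{isH}Oe^{-isH}$. For $f(\omega)=\int w(s)e^{is\omega}ds$, define

$$
O_f=\int w(s)\,O(s)\,ds .
$$

This multiplies $\langle\nu|O|\nu'\rangle$ by $f(E_\nu-E_{\nu'})$, and it commutes with rotations. Call the kernel $w$ *admissible* if $\int|w(s)|(1+\Delta|s|)^kds\le C_k$ for all $k$. Any fixed smooth, compactly supported function of $\omega/\Delta$ has such a kernel. We write $\mathcal F O$ or $\mathcal F'O$ for an average with an admissible kernel.

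Suppose that $[H,O]=\lambda O+O'$ with $\lambda$ real. Then $O(s)-e^{i\lambda s}O=i\int_0^se^{i\lambda(s-s')}O'(s')\,ds'$. Integrating against an admissible $w$ gives

$$
O_f-f(\lambda)\,O=\Delta^{-1}\mathcal F O', \tag{10}
$$

with a new admissible kernel whose bounds do not depend on $\lambda$.

We use the Lieb-Robinson bound in the following standard form [15]. Let $O$ be supported in a set $Z$. Let $O_\rho(s)$ be its evolution under those terms of $H$ that lie within distance $\rho$ of $Z$. Then

$$
\|O(s)-O_\rho(s)\|\le C|Z|\,\|O\|\,e^{v|s|-\rho},\qquad v=C_d\,t .
$$

This holds for odd as well as even fermion operators, and on-site terms do not enter $v$.

Integrate this bound against $w$, using the trivial bound $2\|O\|$ for $|s|>\rho/2v$. Taking differences of successive $\rho$, we get a finite decomposition

$$
\mathcal FO=\sum_{\rho\ge1}O^{(\rho)},\qquad \|O^{(\rho)}\|\le C_k\,|Z|\,\rho^{-k}\,\|O\|, \tag{11}
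$$

where $O^{(\rho)}$ is supported within distance $\rho$ of $Z$ and has the same fermion parity as $O$.

A *family* is a collection of operators $A=(A_y)_{y\in\Lambda}$. It has *range* $r\ge1$ if each $A_y$ is supported within distance $r$ of $y$. Put

$$
\|A\|=\max_y\|A_y\|,\qquad \|A\|_p=\inf\sum_rr^p\,\|A_{[r]}\|,
$$

where the infimum is over decompositions $A=\sum_rA_{[r]}$ with $A_{[r]}$ of range $r$. Products, commutators and filters of families are taken at each $y$. Constants may depend on $p$.

**Lemma 1.** *Let $S_y=\sum_xS_{y,x}$, where $S_{y,x}$ is even, is supported within distance $1$ of $x$, and has norm at most $1+|x-y|$. Then:*

*(a) $\|AB\|_p\le\|A\|_p\|B\|_p$, and $\|\mathcal FA\|_p\le C\|A\|_{p+d}$.*

*(b) $\|[\mathcal FS,A]\|_p\le C\|A\|_{p+d+1}$.*

*(c) If $S_{y,x}=0$ for $|x-y|\le R$, and $A$ has range $r\le R/2$, then $\|[\mathcal FS,\mathcal F'A]\|_p\le C_kR^{-k}\|A\|$.*

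*Proof.* It suffices to treat families of definite range, so let $A$ have range $r$. The product rule follows from $\max(r,r')\le rr'$. By Eq. (11),

$$
\|\mathcal FA\|_p\le C_k\sum_\rho(r+\rho)^p\,r^d\rho^{-k}\|A\|\le Cr^{p+d}\|A\| .
$$

For (b), the commutator $[S^{(\rho)}_{y,x},A_y]$ vanishes unless $|x-y|\le r+\rho+1$. Its sum over $x$ has range $r+2\rho+2$, and norm at most $C_k(r+\rho)^{d+1}\rho^{-k}\|A\|$. Now sum over $\rho$.

For (c), apply the same estimate to each piece $A^{(\rho')}$ of $\mathcal F'A$. Only terms with $\rho+\rho'+1>R/2$ survive. Each contributes at most $C_k(R+\rho+\rho')^{p+2d+1}(\rho\rho')^{-k}\|A\|$, and $k$ is arbitrary. ∎

### Digression: Counting excitations without quasiparticles

We want to say that a state of excess energy $\mathcal N\Delta$ contains at most $O(\mathcal N)$ charged excitations, without assuming that these are particles. The right tool comes from algebraic field theory. It is due to Buchholz [16], and has been applied to gapped spin systems in [17]. We include its proof.

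**Lemma 2 (Buchholz).** *Let $K=\sum_yB_y^\dagger B_y$ and $\kappa=\max_y\sum_{y'}\|[B_y,B_{y'}^\dagger]\|$. If every product of $m+1$ of the $B_y$ annihilates $\phi$, then $\langle\phi,K\phi\rangle\le m\kappa\|\phi\|^2$.*

*Proof.* The case $m=0$ is trivial. In general,

$$
\|K\phi\|^2=\sum_{y,y'}\langle B_y\phi,[B_y,B_{y'}^\dagger]B_{y'}\phi\rangle+\sum_{y,y'}\langle B_{y'}B_y\phi,B_yB_{y'}\phi\rangle .
$$

The first sum is at most $\kappa\langle\phi,K\phi\rangle$ in modulus. By the Schwarz inequality, the second is at most $\sum_y\langle B_y\phi,KB_y\phi\rangle$. By induction, this is at most $(m-1)\kappa\langle\phi,K\phi\rangle$. Finally, use $\langle\phi,K\phi\rangle^2\le\|\phi\|^2\|K\phi\|^2$. ∎

Now fix frequencies

$$
\Omega=\Omega_0<\Omega_1<\Omega_2<\Omega_3<2\Delta .
$$

For $l=1,2,3$, choose a smooth even function $0\le f_l\le1$ that equals $1$ for $|\omega|\le\Omega_{l-1}$ and vanishes for $|\omega|\ge\Omega_l$. Let $\Pi$ be the projector onto $|H-E|\le\Omega_2$.

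**Lemma 3.** *For every transverse family $A$,*

$$
\sum_y\|\Pi A_y\psi\|^2\le C\,\mathcal N\,\|A\|_{2d}^2 . \tag{12}
$$

*Proof.* The square root of the left side is a seminorm. We may therefore assume that $A$ has range $r$, and that it changes $Q$ by $+2$, or by $-2$.

Put $B=A_{f_3}$, so that $\Pi A_y\psi=\Pi B_y\psi$. These operators are even, so Eq. (11) gives

$$
\kappa\le C_k\sum_{\rho,\rho'}(r+\rho+\rho')^d\,r^{2d}(\rho\rho')^{-k}\|A\|^2\le Cr^{3d}\|A\|^2 .
$$

A product of $m$ of the $B_y$, applied to $\psi$, has charge $Q\pm2m$ and contains only energies up to $E+m\Omega_3$. If it is not zero, Eq. (6) requires

$$
E+m\Omega_3\ge E_*+\Delta\,(2m-|Q|).
$$

Since $|Q|\le\mathcal N$, this means $m\le2\Delta\mathcal N/(2\Delta-\Omega_3)$. Lemma 2 completes the proof. ∎

## 5 Bipartite Hubbard model: The upper bound

We first write the low frequency weight as a sum of local terms. Define the polarization centred at $y$, its slow part, and the associated response:

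$$
X_y=\sum_x(x-y)_1\,q_x,\qquad G_y=(X_y)_{f_1},\qquad \chi_y(O)=\langle i[O,G_y]\rangle . \tag{13}
$$

The coordinate $(x-y)_1$ is taken in $(-L/2,L/2]$. The operator $G_y$ is a Hermitian vector, and it has the form $\mathcal FS$ of Lemma 1.

For $b=(y,y+e_1)$ we have

$$
i[j_y,X_y]=-T_b,\qquad i[H,X_y]=J-LJ^{(y)} .
$$

Here $J^{(y)}$ is the sum of the $j_x$ on the cut $(x-y)_1=L/2$. It follows that

$$
X_y-G_y=\big(J-LJ^{(y)}\big)_u,\qquad u(\omega)=\frac{1-f_1(\omega)}{i\omega}. \tag{14}
$$

By Eq. (10) with $\lambda=0$, the function $\Delta u$ has an admissible kernel.

Inserting eigenstates gives $\langle i[J,J_u]\rangle=2\sum_{\omega_\nu>0}(1-f_1(\omega_\nu))\,|\langle\nu|J|\psi\rangle|^2/\omega_\nu$. The cut lies at distance at least $L/2-1$ from the support of $j_y$. So Eq. (11) gives $L\,\|[j_y,(J^{(y)})_u]\|\le C_ktL^{-k}$. Therefore

$$
\Big|\overline W-\frac1{2V}\sum_y\chi_y(j_y)\Big|\le C_ktL^{-k}, \tag{15}
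$$

where

$$
\overline W=\frac1V\Big[\frac12\langle-T_1\rangle-\sum_{\omega_\nu>0}\big(1-f_1(\omega_\nu)\big)\frac{|\langle\nu|J|\psi\rangle|^2}{\omega_\nu}\Big].
$$

By the choice of $f_1$,

$$
W(\Omega)\le\overline W\le W(\Omega_1). \tag{16}
$$

Lemma 3 controls expressions that are quadratic in transverse operators, whereas $\chi_y(j_y)$ is linear in the current. The main step is to bridge this difference. A vector is a commutator of transverse operators with the total pseudospin. The nearby part of the pseudospin gives a quadratic expression, and the distant part gives another, much smaller, vector.

**Proposition.** *Let $p_0=8d+1$. For every family $A$ of vectors,*

$$
\gamma(A):=\sum_y\big(|\langle A_y\rangle|+|\chi_y(A_y)|\big)\le C\,\mathcal N\,\|A\|_{p_0}. \tag{17}
$$

*Proof.* Let $\Gamma$ be the least constant such that $\gamma(A)\le\Gamma\|A\|_{p_0}$ for all vector families. It is finite because the system is finite.

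Take a vector family $A$ of range $r$, and put $\tilde A^a=(A^a)_{f_2}$. The state $\psi$ is an eigenstate, and $f_2=1$ on the support of $f_1$. Hence $\gamma(A)=\gamma(\tilde A^3)$.

Let $R=2r+R_0$, where the integer $R_0\ge1$ will be chosen below. Since $\eta^a$ is conserved, we can write $\eta^a=\theta^a_y+\theta'^a_y$, with

$$
\theta_y^a=\Big(\sum_{|x-y|\le R}\eta^a_x\Big)_{f_2},\qquad \theta'^a_y=\Big(\sum_{|x-y|>R}\eta^a_x\Big)_{f_2}.
$$

The commutation relations give $\tilde A^3=\frac1{2i}\big([\eta^1,\tilde A^2]-[\eta^2,\tilde A^1]\big)$. Thus $\tilde A^3=A^{\rm near}+A^{\rm far}$, where

$$
A^{\rm near}=\frac{[\theta^1,\tilde A^2]-[\theta^2,\tilde A^1]}{2i},\qquad A^{\rm far}=\frac{[\theta'^1,\tilde A^2]-[\theta'^2,\tilde A^1]}{2i}.
$$

Each of these is the third component of a cross product, and so is again a vector.

*The near part.* Let $B$ and $B'$ be transverse families, with $B$ filtered by $f_2$. Then $B_y\psi$ and $B_y^\dagger\psi$ lie in the range of $\Pi$, so

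$$
|\langle[B_y,B'_y]\rangle|\le\|\Pi B_y^\dagger\psi\|\,\|\Pi B'_y\psi\|+\|\Pi B'^\dagger_y\psi\|\,\|\Pi B_y\psi\| .
$$

The Schwarz inequality and Lemma 3 give

$$
\sum_y|\langle[B_y,B'_y]\rangle|\le C\,\mathcal N\,\|B\|_{2d}\,\|B'\|_{2d}. \tag{18}
$$

This applies directly to $\langle A_y^{\rm near}\rangle$. For $\chi_y(A^{\rm near}_y)$ we use the Jacobi identity,

$$
[[\theta,\tilde A],G]=[[\theta,G],\tilde A]+[\theta,[\tilde A,G]] .
$$

Here $\theta$ and $\tilde A$ stand for components $1$ or $2$. Since $G_y$ conserves charge, each term on the right is a commutator of two transverse families, one of which is filtered by $f_2$. So Eq. (18) applies to both terms.

By Lemma 1(a), $\|\theta\|_p\le CR^{p+2d}$ and $\|\tilde A\|_p\le Cr^{p+d}\|A\|$. By Lemma 1(b), a commutator with $G$ raises the exponent by $d+1$. Hence

$$
\gamma(A^{\rm near})\le C\,\mathcal N\,R^{8d+1}\|A\| .
$$

*The far part.* Lemma 1(c) gives $\|A^{\rm far}\|_{p_0}\le C_1\|A\|/R_0$, with $C_1$ independent of $r$ and $R_0$. So $\gamma(A^{\rm far})\le\Gamma C_1\|A\|/R_0$.

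*Conclusion.* Since $R\le3R_0r$, every vector family of range $r$ satisfies

$$
\gamma(A)\le\big[C\mathcal N(3R_0)^{p_0}+\Gamma C_1/R_0\big]\,r^{p_0}\|A\| .
$$

Decompose an arbitrary vector family by range, and project each piece onto vectors. This costs at most a factor $3$, so

$$
\Gamma\le3C\mathcal N(3R_0)^{p_0}+3\Gamma C_1/R_0 .
$$

Choosing $R_0\ge6C_1$ gives $\Gamma\le C'\mathcal N$. ∎

*Proof of Theorem 1.* The currents $j_y$ form a vector family of range $1$ and norm at most $2t$. Equations (15) and (17) give

$$
|\overline W|\le Ct\,\mathcal N/V+C_ktL^{-k},
$$

and Eq. (16) then gives Eq. (7).

Suppose now that $\mathcal N=0$. Then $Q=0$ and $E=E_*$. Every state of charge $\pm2$ has energy at least $E+2\Delta$, so $(\eta^1\pm i\eta^2)\psi=0$ and $\psi$ is a pseudospin singlet. Hence $J\psi$ has pseudospin $1$. Each of its energy components has a partner of charge $2$, and so has $\omega_\nu\ge2\Delta$. Thus $D=\overline W$, which proves the last assertion. ∎

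## 6 Large $U$ Hubbard model: The lower bound

Throughout this section $t/U$ is small, and we take

$$
\Delta=\tfrac7{16}U,\qquad (\Omega_0,\Omega_1,\Omega_2,\Omega_3)=\big(\tfrac1{16},\tfrac18,\tfrac14,\tfrac12\big)U .
$$

All constants then depend only on $d$, and on $k$ or $p$ where these appear. By particle-hole symmetry we may take $Q<0$; the case $Q=0$ is contained in Theorem 1. Put $\mu=E(Q)-E(Q+1)$.

For a bond $b=(x,x')$, let $q_b=q_x+q_{x'}$, and define

$$
\Theta=\sum_bq_bT_b .
$$

This is the hopping energy of doubles minus that of holes. Each of its terms is a vector. We shall bound $\langle\Theta\rangle$ from below and then identify it with the low frequency weight.

Write $T=T^0+T^++T^-$, according to the change $0$ or $\pm2$ in $M$. All three parts are scalars. On a bond, $T^0_b$ acts only when $q_b=\pm1$, and $T_b^\pm$ act only when $q_b=0$.

The operators that remove a double and a hole are

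$$
\alpha_{x\sigma}=c_{x\sigma}n_{x\bar\sigma},\qquad \beta_{x\sigma}=c^\dagger_{x\sigma}(1-n_{x\bar\sigma}).
$$

Both lower $M$ by one, and the pair $(\beta_{x\sigma},\alpha_{x\bar\sigma})$ spans a pseudospin doublet. Let $f_0$ be a smooth function supported in $[-3U/4,-U/4]$, with $f_0(-U/2)=1$. For $a=\alpha$ or $\beta$, put $\hat a=a_{f_0}$.

Under $\frac U2M$, the operators $a$ and $[T^0,a]$ have frequency $-U/2$, while $[T^\pm,a]$ have frequencies $U/2$ and $-3U/2$. So Eq. (10) and Lemma 1(a) give

$$
\|a-\hat a\|_p\le C\,t/U,\qquad \big\|[T,a]_{f_0}-[T^0,a]\big\|_p\le C\,t^2/U. \tag{19}
$$

**Step 1: $\langle\Theta\rangle$ and the chemical potential.** Assume for the moment that

$$
\mathcal N\le2|Q|,\qquad E(Q-1)\ge E(Q). \tag{20}
$$

The second condition is void when $Q=-V$. The operator $\hat\alpha$ lowers the charge by one and the energy by at least $U/4$. By Eq. (20), it annihilates $\psi$. It also annihilates $G_y\psi$, which contains only energies up to $E+U/8$.

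The vector $\hat\beta\psi$ has charge $Q+1$, so $\langle\hat\beta^\dagger(H-E+\mu)\hat\beta\rangle\ge0$. Also $[H,\hat\beta]=-\frac U2\hat\beta+[T,\beta]_{f_0}$. Summing over $x$ and $\sigma$, we obtain

$$
(U/2-\mu)\,I_0\le I_1,
$$

where

$$
I_0=\sum_{x\sigma}\langle\hat\beta^\dagger\hat\beta-\hat\alpha^\dagger\hat\alpha\rangle,\qquad I_1=\sum_{x\sigma}\big\langle\hat\beta^\dagger[T,\beta]_{f_0}-\hat\alpha^\dagger[T,\alpha]_{f_0}\big\rangle .
$$

The terms containing $\hat\alpha$ are zero. We have included them because, after the sum over $\sigma$, they make each summand a vector: it transforms like $\sum_\sigma(\beta^\dagger\beta-\alpha^\dagger\alpha)=-2q_x$.

By Eq. (19), these vector families differ from their unfiltered versions by vector families of norm $O(t/U)$ and $O(t^2/U)$ respectively. The Proposition bounds the effect of these differences by a multiple of $\mathcal N$, rather than of $V$.

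For a bond $b$ containing $x$ we have $\beta_x^\dagger T_b^0\beta_x=\alpha_x^\dagger T_b^0\alpha_x=0$, because $T_b^0$ changes the occupation of $x$. Hence

$$
\sum_\sigma\big(\beta^\dagger[T^0,\beta]-\alpha^\dagger[T^0,\alpha]\big)=2q_x\sum_{b\ni x}T^0_b ,
$$

and the sum of this over $x$ is $2\Theta$. Altogether,

$$
(U/2-\mu)\,|Q|\,\big(1+O(t/U)\big)\le\langle\Theta\rangle+C|Q|\,t^2/U. \tag{21}
$$

The Proposition also gives $|\langle\Theta\rangle|\le Ct|Q|$. Thus Eq. (20) implies

$$
\mu\ge U/2-Ct. \tag{22}
$$

We now verify Eq. (20). First, $\Delta$ is a Mott gap. This follows from Eq. (3), but it can also be seen directly. Suppose the minimum in Eq. (6) were attained at some $Q<0$. At that charge $\mathcal N=|Q|$, $E(Q-1)\ge E(Q)+\Delta$ and $\mu\le\Delta$. Then Eq. (20) holds, and Eq. (22) contradicts $\mu\le\Delta$.

Hence $E_*=E(0)$, and Eq. (4) gives $\mathcal N\le2|Q|$ for every $Q$. The second condition in Eq. (20) follows by induction from $Q=-V$, since Eq. (22) at charge $Q$ supplies it at charge $Q+1$. So Eq. (21) holds for all $Q<0$. The upper bound in Theorem 2 now follows from Eq. (8) at $\Omega=3U/4$.

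**Step 2: a hole gains an energy of order $t$.** Let $\psi'$ be a ground state at charge $Q+1$, with expectations $\langle\cdot\rangle'$. A configuration without doubles is a trial state, so $E(Q+1)\le U|Q|/2$. Since $\|T\|\le2dtV$, we get $\langle M\rangle'/V\le\delta+4dt/U$.

There is therefore a bond $b=(x,x')$ for which the projector $P$ onto $q_x=q_{x'}=0$ satisfies

$$
\langle1-P\rangle'\le\zeta:=2\delta+8dt/U .
$$

Take $c$ small enough that $\zeta\le1/2$, and put

$$
B_\sigma=(1-T_b/t)\,c_{x\sigma}P .
$$

On the range of $B_\sigma$ the two sites hold exactly one electron, so $T_b^2=t^2$ there. It follows that

$$
[M,B_\sigma]=B_\sigma,\qquad T_bB_\sigma=-tB_\sigma,\qquad \sum_\sigma B_\sigma^\dagger B_\sigma=2P .
$$

Any other bond $b'$ that meets $b$ changes $q_b$, so $B_\sigma^\dagger T_{b'}B_\sigma=0$. Hence

$$
\sum_\sigma B_\sigma^\dagger[H,B_\sigma]=(U-2t)P-2P\sum_{b'\cap b\ne\emptyset}T_{b'} .
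$$

In the last sum $PT_{b'}P=0$, so $|\langle PT_{b'}\rangle'|\le2t\sqrt\zeta$. Using $B_\sigma\psi'$ as trial states at charge $Q$, we find $\mu\le U/2-t+Ct\sqrt\zeta$. With Eq. (21), this gives

$$
\langle\Theta\rangle\ge t|Q|\,\big(1-C\sqrt\zeta\big). \tag{23}
$$

**Step 3: $\langle\Theta\rangle$ is the low frequency weight.** Split the current as $j=j^0+j^++j^-$, according to the change in $M$. Each part is a vector.

We have $\chi_y(j_y^\pm)=\chi_y((j_y^\pm)_{f_2})$ and $f_2(\pm U)=0$. By Eq. (10), $\|(j^\pm)_{f_2}\|_{p_0}\le Ct^2/U$. By the Proposition, $j^\pm$ contribute only $O(|Q|t^2/U)$ to $\sum_y\chi_y(j_y)$.

For $b=(y,y+e_1)$, write $j^0_y=2g_y-g'_y$, where

$$
g_y=it_b\sum_\sigma\big(\alpha^\dagger_{y+e_1,\sigma}\alpha_{y\sigma}-{\rm h.c.}\big),\qquad g'_y=q_b\,j_y=i[T_b^0,q^2_{y+e_1}] .
$$

Here $g_y$ is the part of the current that acts when $q_b=1$. The second form of $g'_y$ shows that it is a scalar.

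Since $\hat\alpha$ annihilates both $\psi$ and $G_y\psi$, we may replace each $\alpha$ in $\chi_y(g_y)$ by $\alpha-\hat\alpha$. By Eq. (19), the resulting family has $p$-norm at most $Ct^3/U^2$ for every $p$. It conserves charge and is bilinear in doublets, so it is the sum of a vector family and a scalar family. The Proposition applies directly to the vector part. For the scalar part $A$, it applies to the expectation of the vector $i[A,G]$, whose norm is bounded by Lemma 1(b). Thus

$$
\sum_y\chi_y(g_y)=O(|Q|\,t^3/U^2).
$$

Finally, $i[g'_y,X_y]=-q_bT_b$, so

$$
-\chi_y(g'_y)=\langle q_bT_b\rangle+\big\langle i[g'_y,X_y-G_y]\big\rangle .
$$

On the cut we have $L\le2|x-y|$. So by Eq. (14), $X_y-G_y$ is $Ct/U$ times an operator $\mathcal FS_y$ as in Lemma 1. The last commutator is therefore a vector family of $p_0$-norm at most $Ct^2/U$, and its expectations sum to $O(|Q|t^2/U)$.

Collect these terms, sum over the $d$ directions, and use Eq. (15):

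$$
\sum_\ell\overline W_\ell=\frac{\langle\Theta\rangle}{2V}+O(\delta\,t^2/U)+O(tL^{-k}). \tag{24}
$$

By Eq. (23), the right side is at least $\frac12t\delta\,(1-C\sqrt\zeta)-C_ktL^{-k}$. By Eq. (16), $\overline W_\ell\le W_\ell(\Omega)$ for $\Omega\ge U/8$. Choosing $c$ small completes the proof of Theorem 2. ∎

Equation (24) is a rigorous form of the partial sumrule for the lower Hubbard band [10,11]. In the thermodynamic limit its error is proportional to the doping, so it remains valid as $\delta\to0$ at fixed $U$. As a check, for the chain at $U=\infty$ and small $\delta$ one has $\langle\Theta\rangle/2V\simeq t\delta$. This agrees with the free spinless fermion value $D=(t/\pi)\sin\pi\delta$.

Three questions remain open.

1. We have no lower bound on $D$ itself. None can hold in the generality of Theorem 1, since cutting all bonds across one plane makes $D=0$. For uniform hopping, the Bethe Ansatz gives $D\propto\delta$ in one dimension [3,4]. Exact diagonalization in two dimensions has suggested $D\propto\delta^2$ [18]. If that is correct, Theorem 2 shows that at large $U$ almost all of the transferred weight lies at nonzero frequencies.
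2. For $d\ge2$ and $U$ below the threshold in Eq. (3), the Mott gap remains a hypothesis of Eq. (8).
3. The proof uses pseudospin symmetry in an essential way. It does not cover the triangular lattice or second neighbour hopping.
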